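\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\kk{\Bbbk}
\newcommand\pp{\mathfrak p}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\fl[1]{\lfloor #1\rfloor}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\val{val}
\def\endrk{\hfill$\diamond$}

\begin{document}

\title{Embedded primes of ideals generated by three binomials}
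\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E40, 13D05. Secondary: 13A02, 13F65, 13P10.}

\begin{abstract}
We show that the primary decomposition of an ideal generated by three binomials
can be as complicated as that of an arbitrary monomial ideal. Given a monomial
ideal $J$, we adjoin ten variables and construct three homogeneous binomials
whose ideal has a toral associated prime lying over each associated prime of
$J$. In particular, ideals generated by three binomials have unbounded
projective dimension, over every field. The number three is optimal. Huneke
asked whether projective dimension is bounded by the number of terms in the
generators, and Caviglia and Kummini showed that any bound in terms of this
number must be exponential; our result shows that no bound exists, already for
six terms. We also prove that (i) the same embedded primes occur for lattice
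basis ideals with six generators, and (ii) membership in ideals generated by
three binomials is NP-hard.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

An ideal in a polynomial ring is \emph{binomial} if it has generators with at
most two terms each. Eisenbud and Sturmfels proved that, over an algebraically
closed field, such an ideal has binomial associated primes and a binomial
primary decomposition~\cite{ES}. Combinatorial descriptions of the components
were later given in~\cite{dmm} and, through mesoprimary decomposition,
in~\cite{KM}.

Matusevich and O'Neill~\cite{MO} asked how much simpler this theory becomes in
the presence of a positive grading, especially for the \emph{toral}
components, whose Hilbert functions are bounded. They found that toral primes
can be embedded even for lattice basis ideals, and observed that this obstructs
a description of these primes from the sign pattern of the defining
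matrix~\cite[Remark~6.4]{MO}. The purpose of this article is to determine how
complicated such primes can be when the number of generators is fixed.

There are good reasons to expect a strong constraint. If $I\subset S$ has $r$
generators, its minimal primes have codimension at most $r$. The codimension of
every associated prime is at most the projective dimension $\pd(S/I)$. For
monomial ideals $\pd(S/I)\le r$, by the Taylor resolution, and for positively
graded lattice ideals of codimension $r$ one has
$\pd(S/I)\le 2^r-1$~\cite{PS}. Neither bound involves the degrees or the number
of variables.

For arbitrary polynomials the situation is different. Burch~\cite{Bu} and
Kohn~\cite{Ko} showed that three generators allow any projective dimension, and
Bruns~\cite{Br} showed that they allow essentially any free resolution. A bound
is restored if the degrees are fixed: this is Stillman's conjecture, proved by
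Ananyan and Hochster~\cite{AH}. For prime ideals with sparse generators, bounds
in terms of the multiplicity appear in~\cite{CH}.

We show that binomial ideals behave like arbitrary ideals in this respect.
After recalling some background in Section~\ref{s:background}, we attach three
binomials to a system of lines in $\ZZ^3$ in Section~\ref{s:lines}. The main
construction is in Section~\ref{s:encoding}, where such a system is made to
test membership in a given monomial ideal. Section~\ref{s:toral} extracts the
associated primes, and Section~\ref{s:basis} treats lattice basis ideals and
the membership problem.

We end the introduction with a question of Huneke, who asked whether $\pd(S/I)$
is at most the number of monomials occurring in a set of minimal generators of
$I$. Caviglia and Kummini~\cite{CK} gave a negative answer, using ideals
generated by monomials and binomials for which the projective dimension grows
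exponentially in that number. To our knowledge this is the best previous lower
bound, and the following question has remained open.
\begin{quote}
Is $\pd(S/I)$ bounded by any function of the total number of terms in the
generators of $I$? Is this so at least when $I$ is binomial?
\end{quote}
Both answers are negative, as a consequence of our main result.

\begin{theorem}\label{t:main}
Let $\kk$ be a field and let $J\subset\kk[y_1,\dots,y_m]$ be a nonzero monomial
ideal. There exist a polynomial ring $S$ over $\kk[y_1,\dots,y_m]$ in ten
further variables, an ideal $I\subset S$ generated by three differences of
monomials of equal degree, a binomial $w\in S$, and an integer $q\ge1$, with
the following properties.
\begin{enumerate}[\rm(a)]
\item For every $u\in\NN^m$, we have $y^{qu}w\in I$ if and only if $y^u\in J$.
\item For every associated prime $\pp$ of $J$, there is an associated prime $P$
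of $I$ such that $P\cap\kk[y_1,\dots,y_m]=\pp$. The prime $P$ is generated by
variables and has codimension at least $\codim\pp+2$. It is toral for a
positive $A$-grading, independent of $\pp$, in which $I$ is homogeneous.
\end{enumerate}
The exponents in $I$ and $w$, and the integer $q$, do not depend on $\kk$.
\end{theorem}

\begin{corollary}\label{c:pd}
Over any field and for every $m\ge2$, there is a homogeneous ideal $I$ in a
polynomial ring $S$ in $m+10$ variables that is generated by three binomials
and has an embedded prime of codimension at least $m+2$. In particular,
$\pd(S/I)\ge m+2$.
\end{corollary}

Three generators cannot be replaced by two. An ideal with two generators is a
multiple of a complete intersection or is principal, so $\pd(S/I)\le2$.

\section{Binomial ideals and lattice walks}\label{s:background}

This section collects the standard facts that we use.

\subsection*{Conventions}

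We write $\NN=\{0,1,2,\dots\}$ and $[g]=\{1,\dots,g\}$, and $\kk$ is any field.
Vectors are compared coordinatewise. An integer vector $v$ is written as
$v^+-v^-$, where $v^+$ and $v^-$ are nonnegative with disjoint supports. For a
real number $z$, we denote by $\fl z$ its integer part.

\subsection*{Walks, gradings, associated primes}

Membership of a difference of monomials in an ideal generated by such
differences is a connectivity question.

\begin{lemma}[\cite{MM}, {\cite[Theorem~1.1]{DES}}]\label{l:walks}
Let $I=\<\mu_1-\mu_1',\dots,\mu_r-\mu_r'\>$, where the $\mu_i$ and $\mu_i'$ are
monomials. For monomials $\mu$ and $\mu'$, we have $\mu-\mu'\in I$ if and only
if $\mu$ can be transformed into $\mu'$ by finitely many steps, each replacing
a factor $\mu_i$ by $\mu_i'$ or a factor $\mu_i'$ by $\mu_i$.
\end{lemma}

The following terminology is that of~\cite{dmm,MO}.

\begin{definition}\label{d:toral}
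Let $A$ be an integer matrix with one column for each variable of a polynomial
ring $S$, such that the columns generate the ambient lattice. The
\emph{$A$-grading} assigns to each variable its column. It is \emph{positive}
if some linear function is positive on all of the columns. An $A$-homogeneous
binomial prime $P$ is \emph{toral} if the $A$-graded Hilbert function of $S/P$
is bounded.
\end{definition}

Associated primes of an $A$-homogeneous ideal are
$A$-homogeneous~\cite[Proposition~8.11]{MS}. If $P$ is associated to a
homogeneous ideal $I$, then $\pd(S/I)\ge\codim P$,
by~\cite[Proposition~1.2.13]{BH} and the Auslander--Buchsbaum formula. We find
associated primes by the next observation.

\begin{lemma}\label{l:lift}
Let $S_0$ be a subring of a Noetherian ring $S$, let $I\subset S$ be an ideal,
and let $f\in S$. If $(I:f)\cap S_0$ is a prime ideal $\pp_0$, then $I$ has an
associated prime $P\supseteq(I:f)$ with $P\cap S_0=\pp_0$.
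\end{lemma}

\begin{proof}
Let $P_1,\dots,P_k$ be the minimal primes of $(I:f)$. They are associated to
$I$, since $S/(I:f)$ embeds in $S/I$. The intersection of the ideals
$P_i\cap S_0$ is the radical of $\pp_0$, which is $\pp_0$. As $\pp_0$ is prime,
it equals one of them.
\end{proof}

\section{Positively graded ideals from lines in $\ZZ^3$}\label{s:lines}

In this section we build three binomials whose walks follow prescribed
coordinate lines. Let $e_1,e_2,e_3$ be the standard basis of $\ZZ^3$.

\begin{definition}\label{d:system}
A \emph{line system} consists of three finite families $T_1,T_2,T_3$ of affine
functions $\ZZ^3\to\ZZ$, such that the functions in $T_i$ do not depend on the
$i$th coordinate. Let $\nu$ assign a nonnegative integer $\nu_\ell$ to each
$\ell$ in these families.
\begin{enumerate}[(a)]
\item The line $p+\ZZ e_i$ is \emph{$\nu$-open} if $\ell(p)+\nu_\ell\ge0$ for
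all $\ell\in T_i$.
\item A \emph{$\nu$-walk} is a finite sequence of points of $\ZZ^3$ in which
consecutive points differ by some $\pm e_i$ and lie on a $\nu$-open line in the
direction $e_i$.
\end{enumerate}
\end{definition}

Given a line system, let $T_0$ consist of four more functions: the three
coordinate functions, and the linear function that makes the linear parts of
all members of $T=T_0\sqcup T_1\sqcup T_2\sqcup T_3$ add up to zero. Set
$S=\kk[x_\ell\mid\ell\in T]$. We regard $\nu$ as an element of $\NN^T$ that
vanishes on $T_0$.

\begin{definition}\label{d:ideal}
Fix a finite box $\Delta\subset\ZZ^3$, and let $K$ be a positive integer with
$K\ge|\ell(p)|$ for all $\ell\in T$ and $p\in\Delta$. For $i=1,2,3$, let
$v_i\in\ZZ^T$ have entries $\ell(e_i)-\ell(0)$, and let
$c_i=\prod_{\ell\in T_i}x_\ell$. The \emph{ideal of the line system} is
\[
I=\big\<\,c_i^K\,(x^{v_i^+}-x^{v_i^-})\ \big|\ i=1,2,3\,\big\>\subset S.
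\]
For $p\in\ZZ^3$ we write $X(p)$ for the Laurent monomial
$\prod_{\ell\in T}x_\ell^{K+\ell(p)}$. It lies in $S$ when $p\in\Delta$.
\end{definition}

The entries of $v_i$ add up to zero, so the generators of $I$ are homogeneous
in the standard grading. The vectors $v_1,v_2,v_3$ restrict to the standard
basis on the three coordinate functions. Hence $X$ is injective, and
$L=\ZZ v_1+\ZZ v_2+\ZZ v_3$ is a saturated lattice of rank three.

\begin{conv}\label{conv:A}
We let $A$ be a matrix representing the surjection from $\ZZ^T$ to the free
abelian group $\ZZ^T/L$. The $A$-grading is positive, since it refines the
standard grading. The ideal $I$ is $A$-homogeneous, and all of the $X(p)$ have
the same $A$-degree.
\end{conv}

\begin{proposition}\label{p:dictionary}
Let $\alpha,\beta\in\Delta$ and set $w=X(\alpha)-X(\beta)$.
\begin{enumerate}[\rm(a)]
\item If $x^\nu w\in I$, then there is a $\nu$-walk from $\alpha$ to $\beta$.
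\item If there is a $\nu$-walk from $\alpha$ to $\beta$ inside $\Delta$, then
$x^\nu w\in I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $v_i$ vanishes on $T_i$, and that $X(p+e_i)=x^{v_i}X(p)$. Suppose
that $x^\nu X(p)$ is a monomial divisible by a term of the $i$th generator.
Then it is divisible by $c_i^K$, which says that $p+\ZZ e_i$ is $\nu$-open.
Exchanging that term for the other one produces $x^\nu X(p\pm e_i)$. Part~(a)
now follows from Lemma~\ref{l:walks} and the injectivity of $X$.

For~(b), let $p$ and $p+e_i$ be points of $\Delta$ on a $\nu$-open line. The
exponent of $x_\ell$ in $x^\nu X(p)$ is at least $K$ if $\ell\in T_i$. For the
other $\ell$ it is at least $(v_i^-)_\ell$, because both $X(p)$ and $X(p+e_i)$
lie in $S$. Thus $c_i^Kx^{v_i^-}$ divides $x^\nu X(p)$, and
$x^\nu(X(p+e_i)-X(p))$ is a multiple of the $i$th generator.
\end{proof}

From now on the coordinates of $\ZZ^3$ are called $(r,n,t)$, and we write
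coordinate lines as $(*,n,t)$, $(r,*,t)$ and $(r,n,*)$. Two lines in different
directions meet exactly when the coordinate that is fixed in both has the same
value. Distinct parallel lines do not meet.

\begin{example}\label{e:doubling}
Let $T_1=\{\pm(n-t)\}$, $T_2=\{\pm(r-t)\}$ and $T_3=\{\pm(n-2r)\}$, and take
$\nu=0$. The open line $(r,*,r)$ meets $(r,2r,*)$, which meets $(*,2r,2r)$,
which meets $(2r,*,2r)$. For positive $r$ and $r'$, the points $(r,r,r)$ and
$(r',r',r')$ are joined by a walk exactly when $r'/r$ is an integer power
of~$2$. Thus three binomials can iterate a function any number of times, and
the resulting classes of monomials are far from convex.
\endrk
\end{example}

\begin{remark}
Testing an equation by means of two variables whose exponents have constant sum
is the device of complementary counters from the theory of Petri
nets~\cite{Li}. Simulating computations by binomials goes back to Mayr and
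Meyer~\cite{MM}. In their ideals the number of generators grows with the
computation. Here the entire program will be stored in the exponents.
\endrk
\end{remark}

\section{Encoding a monomial ideal}\label{s:encoding}

The line system of this section is a variant of Example~\ref{e:doubling}. Each
pass through the three directions appends a digit $0$ or $1$ to an integer $n$,
and then tests the fractional part of $\theta n$ for a fixed rational number
$\theta$. The first digits select generators of the monomial ideal, and the
tests compare their exponents with those of a given monomial.

\begin{conv}\label{conv:data}
Fix vectors $a_1,\dots,a_g\in\NN^m$, with entries $a_{kj}$, and an integer
$\kappa\in[g]$. Let $a\ge1$ be an integer upper bound for the $a_{kj}$. We call
$u\in\NN^m$ \emph{feasible} if
\[
\sum_{k\in F}a_k\le u\quad\text{for some $F\subseteq[g]$ with $|F|\ge\kappa$.}
\]
For $\kappa=1$ this means that $y^u\in\<y^{a_1},\dots,y^{a_g}\>$. For every
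$u\in\NN^m$ we put $u_{m+1}=0$.
\end{conv}

\subsection*{Binary strings}

Set $D=(m+1)g$, and $h_j=g+1+jga$ for $j\in[m+1]$. Each integer $s$ with
$0\le s<D$ is uniquely of the form $jg-k$ with $j\in[m+1]$ and $k\in[g]$.
Define integers $\omega_s$ for $0\le s<D$, and $\gamma_i$ for $1\le i\le D$, by
\[
\omega_{jg-k}=\begin{cases}a_{kj}&\text{if }j\le m,\\-1&\text{if }j=m+1,\end{cases}
\qquad\qquad
\gamma_i=\begin{cases}h_j&\text{if $i=jg$ with }j\le m,\\
h_{m+1}+\kappa&\text{if }i=D,\\ g+1&\text{otherwise.}\end{cases}
\]

\begin{definition}\label{d:pass}
Let $d\in\{0,1\}^i$ be a string of length $1\le i\le D$. Its \emph{value} is
\[
\val(d)=\gamma_i+\sum_{k=1}^i d_k\,\omega_{i-k}.
\]
Given $u\in\NN^m$, the string $d$ \emph{passes} if $\val(d)\le h_j+u_j$ for all
$j\in[m+1]$ with $jg\ge i$. A string of length at most $D$ is \emph{good} if
all of its nonempty prefixes, including itself, pass. The empty string is good.
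\end{definition}

\begin{lemma}\label{l:strings}
There is a good string of length $D$ if and only if $u$ is feasible.
\end{lemma}

\begin{proof}
Let $d$ be good of length $D$, and set $F=\{k\in[g]\mid d_k=1\}$. For
$j\in[m+1]$ and $g<k\le jg$ we have $jg-k<mg$, so $\omega_{jg-k}\ge0$. For
$j\le m$, the prefix of length $jg$ therefore has value at least
$h_j+\sum_{k\in F}a_{kj}$, and this gives $\sum_{k\in F}a_{kj}\le u_j$.
Likewise $h_{m+1}+\kappa-|F|\le\val(d)\le h_{m+1}$, so $|F|\ge\kappa$.

Conversely, let $F$ be as in Convention~\ref{conv:data}, and let
$d\in\{0,1\}^D$ be the indicator vector of $F$. A prefix whose length is not a
multiple of $g$ has value at most $g+1+ga=h_1$, so it passes. For $j\le m$, the
prefix of length $jg$ has value $h_j+\sum_{k\in F}a_{kj}$. This is at most
$h_j+u_j$ and at most $h_{j+1}$, so this prefix passes. Finally
$\val(d)=h_{m+1}+\kappa-|F|\le h_{m+1}$.
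\end{proof}

\subsection*{Fractional parts}

We next store all of the values in one rational number. Set
\[
E=2(h_{m+1}+g+Da+1),\qquad R=8E(D+1),\qquad N=R^2 .
\]
Only $g$ of the $\omega_s$ are negative, and they equal $-1$, so
$1\le\val(d)<E/2$ for every nonempty string of length at most $D$. To a string
$d$ of length $0\le i\le D$ we attach the integer
\[
n(d)=RN^i+\sum_{k=1}^i d_kN^{i-k},\qquad\text{so that}\qquad RN^i\le n(d)<2RN^i.
\]
The empty string gives $R$, and appending a digit $\delta\in\{0,1\}$ replaces
$n(d)$ by $Nn(d)+\delta$.

\begin{lemma}\label{l:theta}
There is a rational number $\theta$, with $1\le\theta<3$ and
$\theta N^{D+1}\in\ZZ$, such that for every string $d$ of length $1\le i\le D$,
the integer $n=n(d)$ satisfies
\[
\val(d)\le E\big(\theta n-\fl{\theta n}\big)<\val(d)+\tfrac14 .
\]
\end{lemma}

\begin{proof}
Choose $\xi_0,\dots,\xi_{2D+1}\in\{0,\frac1E,\dots,\frac{E-1}E\}$ with
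\[
\xi_{2s}\equiv\omega_s/E\quad(0\le s<D),\qquad
\xi_{2i+1}\equiv\gamma_i/E\quad(1\le i\le D)
\]
modulo $\ZZ$, and $\xi_1=\xi_{2D}=0$. Put
$\theta=1+\sum_{e=0}^{2D+1}\xi_eR^{-e}$. Then $1\le\theta<3$, and
$\theta N^{D+1}\in\ZZ$ because $E$ divides $R$. For the same reason, if
$0\le e\le 2D+1$, then $\theta R^e\equiv\xi_e+\epsilon_e$ modulo $\ZZ$ with
$0\le\epsilon_e<1/(R-1)$.

Now $n=R^{2i+1}+\sum_kd_kR^{2(i-k)}$ is a sum of at most $D+1$ such powers.
Hence $\theta n\equiv\val(d)/E+\epsilon$, where
$0\le\epsilon<(D+1)/(R-1)\le1/(4E)$. Since $0\le\val(d)/E+\epsilon<1$, this
number is the fractional part of $\theta n$.
\end{proof}

As $\theta\ge1$, the map $n\mapsto\fl{\theta n}$ is injective on $\ZZ$.

\subsection*{The line system}

Set $q=2N^{D+1}$ and $Q=Eq$. For $j\in[m+1]$ let
\[
\ell_j(r,n,t)=Q\Big(\frac{h_j+1/2}{E}+\frac{n}{N^{jg+1}}-(\theta n-t)\Big).
\]
We consider the line system
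\begin{align*}
T_1&=\{\,\ell_1,\dots,\ell_{m+1},\ Q(\theta n-t)\,\},\\
T_2&=\{\,Q(\theta r-t),\ Q-1-Q(\theta r-t)\,\},\\
T_3&=\{\,n-Nr,\ 1-(n-Nr)\,\}.
\end{align*}
All of these functions have integer coefficients. Write $y_j$ for the variable
$x_{\ell_j}$, $j\in[m]$. There are ten other variables: two from each of
$T_1,T_2,T_3$ and four from $T_0$.

Fix $u\in\NN^m$, and let $\nu$ be given by $x^\nu=y^{qu}$. We shorten
``$\nu$-open'' to \emph{open} and ``$\nu$-walk'' to \emph{walk}. The open lines
are the following.
\begin{itemize}
\item The \emph{branch line} $(r,n,*)$ is open if and only if $n-Nr\in\{0,1\}$.
\item The \emph{return line} $(r,*,t)$ is open if and only if $t=\fl{\theta r}$.
\item The \emph{test line} $(*,n,t)$ is open if and only if
\begin{equation}\label{eq:test}
0\le\theta n-t\le\frac{h_j+u_j+1/2}{E}+\frac{n}{N^{jg+1}}
\qquad\text{for all }j\in[m+1].
\end{equation}
\end{itemize}

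\begin{lemma}\label{l:test}
The open test lines have the following properties.
\begin{enumerate}[\rm(a)]
\item If $(*,n,t)$ is open and $0<n<6RN^D$, then $t=\fl{\theta n}$.
\item If $(*,n,\fl{\theta r})$ is open and $0<r<2RN^D$, then $n=r$.
\item Let $n=n(d)$ for a string $d$ of length $1\le i\le D$. Then
$(*,n,\fl{\theta n})$ is open if and only if $d$ passes.
\item If $0\le\theta n-t\le n/N^{D+1}$, then $(*,n,t)$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u_{m+1}=0$, the case $j=m+1$ of~\eqref{eq:test} shows that an open test
line satisfies
\begin{equation}\label{eq:outer}
0\le\theta n-t\le\tfrac12+n/N^{D+1}.
\end{equation}
In~(a) we have $n/N^{D+1}<6/R<\frac12$, so $0\le\theta n-t<1$.

In~(b), inequality~\eqref{eq:outer} gives $\theta n\ge\fl{\theta r}>0$ and
$\theta n/2\le(\theta-N^{-D-1})n\le\theta r+\frac12$. Thus
$0<n\le2r+1<6RN^D$. By~(a), $\fl{\theta n}=\fl{\theta r}$, so $n=r$.

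For~(c), take $t=\fl{\theta n}$. If $jg<i$, then $n/N^{jg+1}\ge R>1$, and the
$j$th condition in~\eqref{eq:test} holds. If $jg\ge i$, then
$0<En/N^{jg+1}<2E/R\le\frac14$. By Lemma~\ref{l:theta}, the $j$th condition
then holds when $\val(d)\le h_j+u_j$, and fails when $\val(d)\ge h_j+u_j+1$.

Part~(d) follows from~\eqref{eq:test}, since $n\ge0$ and $jg\le D$.
\end{proof}

Write $\pi(n)=(n,n,\fl{\theta n})$. This point lies on the open return line
$(n,*,\fl{\theta n})$. Set
\[
n^*=RN^{D+2},\qquad\alpha=\pi(R),\qquad\beta=\pi(n^*),\qquad
\Delta=\{0,1,\dots,6n^*\}^3 .
\]

\begin{proposition}\label{p:connect}
If there is a good string of length $D$, then there is a walk from $\alpha$ to
$\beta$ inside $\Delta$. Otherwise, there is no walk from $\alpha$ to $\beta$
in $\ZZ^3$.
\end{proposition}

\begin{proof}
Suppose first that $d$ is good of length $D$. Whenever $n-Nr\in\{0,1\}$ and
$(*,n,\fl{\theta n})$ is open, the three open lines
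\[
(r,*,\fl{\theta r}),\qquad(r,n,*),\qquad(*,n,\fl{\theta n})
\]
lead from $\pi(r)$ to $\pi(n)$. By Lemma~\ref{l:test}(c), we can apply this to
the successive prefixes of $d$, and so walk from $\alpha$ to $\pi(n(d))$. By
Lemma~\ref{l:test}(d), the line $(*,n,\fl{\theta n})$ is open for all
$n\ge RN^{D+1}$. We can therefore append two zeros and continue to
$\pi(N^2n(d))$. Here $N^2n(d)$ is a multiple of $N$ with $n^*\le N^2n(d)<2n^*$.

Now let $n>n^*$ be a multiple of $N$, and put $t'=\fl{\theta(n-N)}$. We have
\[
0\le\theta n-t'<3N+1\le RN<n/N^{D+1},
\]
so $(*,n,t')$ is open by Lemma~\ref{l:test}(d). The open lines
\[
(*,n,\fl{\theta n}),\qquad(n/N,n,*),\qquad(*,n,t'),\qquad(n-N,*,t')
\]
lead from $\pi(n)$ to $\pi(n-N)$. Repeating this step, we reach $\beta$. Every
point at which we changed direction has coordinates between $0$ and $6n^*$, so
the walk stays in $\Delta$.

Suppose now that no good string has length $D$. Call an integer \emph{good} if
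it equals $n(d)$ for a good string $d$. Let $\mathcal L$ be the set of open
lines of the three forms
\[
(r,Nr+\delta,*),\qquad(r,*,\fl{\theta r}),\qquad(*,r,\fl{\theta r}),
\qquad\text{with $r$ good and }\delta\in\{0,1\}.
\]
We claim that every open line meeting a line of $\mathcal L$ belongs to
$\mathcal L$. Let $r=n(d)$ be good. There are three cases.
\begin{enumerate}[(1)]
\item Consider $(r,n,*)$ with $n=Nr+\delta$. The only open return line meeting
it is $(r,*,\fl{\theta r})$. Since $d$ has length less than $D$, we have
$n=n(d')$ for a string $d'$ of length at most $D$ that extends $d$ by one
digit. If $(*,n,t)$ is open, then $t=\fl{\theta n}$ and $d'$ passes, by
Lemma~\ref{l:test}(a) and~(c). Thus $n$ is good and this line is in
$\mathcal L$.
\item Consider $(r,*,\fl{\theta r})$. The open branch lines meeting it are in
$\mathcal L$. By Lemma~\ref{l:test}(b), the only test line meeting it that can
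be open is $(*,r,\fl{\theta r})$.
\item Consider $(*,r,\fl{\theta r})$. The only open return line meeting it is
$(r,*,\fl{\theta r})$, because $n\mapsto\fl{\theta n}$ is injective. An open
branch line $(r',r,*)$ has $r-Nr'\in\{0,1\}$. If $d$ is empty there is no such
$r'$, as $1<R<N$. Otherwise $r'$ is the integer attached to $d$ with its last
digit removed, and this is good.
\end{enumerate}
This proves the claim. Since $\alpha$ lies on a line of $\mathcal L$, every
walk from $\alpha$ stays on the lines of $\mathcal L$. On each of those lines,
one of the first two coordinates is fixed at a good integer, and good integers
are smaller than $n^*$. So none of them contains $\beta$.
\end{proof}

\begin{theorem}\label{t:encode}
Let $I\subset S$ be the ideal of the above line system for the box $\Delta$,
and let $w=X(\alpha)-X(\beta)$. For every $u\in\NN^m$, we have $y^{qu}w\in I$
if and only if $u$ is feasible.
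\end{theorem}

\begin{proof}
Combine Lemma~\ref{l:strings}, Proposition~\ref{p:connect} and
Proposition~\ref{p:dictionary}.
\end{proof}

\section{Toral embedded primes}\label{s:toral}

We keep the notation of Section~\ref{s:encoding} and the grading of
Convention~\ref{conv:A}. We first show that the primes detected by $w$ are of
the simplest possible kind.

\begin{lemma}\label{l:monomialPrime}
Let $P$ be an $A$-homogeneous prime containing $(I:w)$. Then $P$ contains a
variable from each of $T_1$, $T_2$ and $T_3$. It is generated by variables, and
it is toral.
\end{lemma}

\begin{proof}
Let $t_0=\fl{\theta R}$ and $t^*=\fl{\theta n^*}$. Each row below is a chain of
lines leading from $\alpha$ to $\beta$ inside $\Delta$:
\[
\begin{array}{llll}
(R,*,t_0),&(R,NR,*),&\underline{(*,NR,t^*)},&(n^*,*,t^*);\\[3pt]
(R,*,t_0),&(R,NR,*),&\underline{(R,*,t^*)},&(*,n^*,t^*);\\[3pt]
(R,*,t_0),&\underline{(R,n^*,*)},&(*,n^*,t^*).
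\end{array}
\]
The lines that are not underlined are open for $\nu=0$. The underlined line in
row $i$ has direction $e_i$, so it is $\nu$-open once $\nu$ is large on $T_i$.
By Proposition~\ref{p:dictionary}(b), a power of $c_i$ lies in $(I:w)$. Hence
$P$ contains a variable from each $T_i$.

Up to nonzero scalars, the linear parts of the three corresponding functions
are
\[
(\theta-s)n-t,\qquad\theta r-t,\qquad n-Nr,
\]
for some $s$ with $0\le s\le1/N$. They are linearly independent, since
$(\theta-s)N\ge N-1>\theta$. Thus no nonzero element of $L$ vanishes at all
three of these variables. It follows that distinct monomials in the variables
outside $P$ have distinct $A$-degrees.

Let $f\in P$ be $A$-homogeneous, and delete its terms that involve a variable
in $P$. What remains lies in $P$ and has at most one term, so it is zero
because $P$ is prime. Therefore $P$ is generated by variables, and the
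$A$-graded Hilbert function of $S/P$ is at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $J=\<y^{a_1},\dots,y^{a_g}\>$ and take $\kappa=1$. Then part~(a) is
Theorem~\ref{t:encode}.

For~(b), an associated prime of $J$ has the form
$\pp=\<y_j\mid j\in\sigma\>=(J:y^u)$ for some $\sigma\subseteq[m]$ and
$u\in\NN^m$. Let $S_0=\kk[y_1^q,\dots,y_m^q]$ and $f=y^{qu}w$. Every nonzero
element of $L$ has a nonzero entry in $T_0$, so distinct monomials of $S_0$
have distinct $A$-degrees. As $(I:f)$ is $A$-homogeneous, $(I:f)\cap S_0$ is
spanned by monomials. By~(a), it is the prime ideal of $S_0$ generated by the
$y_j^q$ with $j\in\sigma$.

Lemma~\ref{l:lift} provides an associated prime $P\supseteq(I:f)\supseteq(I:w)$
of $I$ that contains $y_j$ exactly when $j\in\sigma$. By
Lemma~\ref{l:monomialPrime}, $P$ is toral and generated by variables, so
$P\cap\kk[y_1,\dots,y_m]=\pp$. It also contains a variable from $T_2$ and one
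from $T_3$, whence $\codim P\ge|\sigma|+2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:pd}]
Apply Theorem~\ref{t:main} to $J=\<y_1,\dots,y_m\>$. The resulting prime has
codimension at least $m+2>3$, so it is embedded by Krull's height theorem.
\end{proof}

\begin{example}\label{e:family}
Let $\mathcal F$ be any nonempty family of nonempty subsets of $[m]$, and let
\[
J=\bigcap_{\sigma\in\mathcal F}\big\<y_j^{|\sigma|}\ \big|\ j\in\sigma\big\>.
\]
The monomial $\prod_{j\in\sigma}y_j^{|\sigma|-1}\prod_{j\notin\sigma}y_j^m$
lies in every component except the one indexed by $\sigma$, so this primary
decomposition is irredundant. Theorem~\ref{t:main} gives three binomials whose
ideal has, for each $\sigma\in\mathcal F$, a toral associated prime containing
$y_j$ exactly for $j\in\sigma$. In particular, three binomials in $m+10$
variables can have $2^m-m-1$ or more toral embedded primes, all generated by
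variables.
\endrk
\end{example}

\begin{remark}
Monomial ideals are the natural scope of Theorem~\ref{t:main}. An ideal
generated by $r$ binomials is graded by the quotient of the exponent lattice by
a saturated lattice of rank at most $r$. Over an algebraically closed field,
each of its associated primes is therefore the sum of an ideal generated by
variables and a lattice ideal of codimension at most $r$. Only the first
summand can be large.
\endrk
\end{remark}

\section{Lattice basis ideals and ideal membership}\label{s:basis}

The \emph{lattice basis ideal} of an integer matrix $B$ with linearly
independent columns is $I(B)=\<x^{b^+}-x^{b^-}\mid b\text{ a column of }B\>$.
Its associated primes were studied in~\cite{HS}, and they govern the Horn
hypergeometric system of $B$~\cite{dmm2}. The generators in
Definition~\ref{d:ideal} are not of this form, since their two terms have a
common factor. This can be remedied by doubling their number.

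\begin{theorem}\label{t:basis}
Let $J\subset\kk[y_1,\dots,y_m]$ be a nonzero monomial ideal. There is an
$(m+13)\times6$ integer matrix $B$, whose columns form a basis of the kernel of
a positive grading matrix $A'$, with the following property. For every
associated prime $\pp$ of $J$, the ideal $I(B)$ has a toral associated prime
$P'$, generated by variables, with $P'\cap\kk[y_1,\dots,y_m]=\pp$. If
$\codim\pp\ge2$, then $P'$ is embedded.
\end{theorem}

\begin{proof}
Let $I$ be as in the proof of Theorem~\ref{t:main}, and set
$\mu_i^\pm=c_i^Kx^{v_i^\pm}$. Adjoin variables $z_1,z_2,z_3$, and define
\[
I'=\<\,\mu_i^+-z_i,\ \mu_i^--z_i\mid i=1,2,3\,\>\subset S[z_1,z_2,z_3].
\]
The two terms of each generator are coprime. Extend $A$ to a positive grading
$A'$ by giving $z_i$ the degree of $\mu_i^\pm$. The six differences of exponent
vectors form a basis of $\ker_\ZZ A'$: three of them eliminate the $z_i$, and
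the other three then reduce to $-v_1,-v_2,-v_3$. So $I'=I(B)$ for a matrix $B$
as claimed.

The substitution $z_i\mapsto\mu_i^+$ gives a graded isomorphism
$S[z_1,z_2,z_3]/I'\cong S/I$. Let $P$ be the prime found in
Theorem~\ref{t:main}. By Lemma~\ref{l:monomialPrime} it contains each
$\mu_i^+$, so it corresponds to the toral associated prime
$P'=\<P,z_1,z_2,z_3\>$ of $I'$. Finally, $\codim P'\ge\codim\pp+5$, and this
exceeds six when $\codim\pp\ge2$.
\end{proof}

Thus the difficulty noted in~\cite[Remark~6.4]{MO} persists for matrices with
six columns: the codimension of a toral embedded prime is unbounded, and any
family as in Example~\ref{e:family} occurs. The construction also has a
computational consequence.

\begin{theorem}\label{t:hard}
Over any field, it is NP-hard to decide whether a difference of two monomials
lies in an ideal generated by three homogeneous differences of monomials, the
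exponents being written in binary.
\end{theorem}

\begin{proof}
Let $G$ be a graph with vertex set $[g]$ and $m\ge1$ edges, and let
$\kappa\in[g]$. Let $a_k\in\{0,1\}^m$ record the edges at the vertex $k$, and
take $a=1$. The vector $u=(1,\dots,1)$ is feasible exactly when $G$ has an
independent set of size at least $\kappa$, and deciding this is NP-complete. By
Theorem~\ref{t:encode}, it is equivalent to $y^{qu}w\in I$.

The integers $D$, $E$, $R$ and $N$ are bounded by polynomials in $g$ and $m$.
Hence $\theta$, $q$, $n^*$ and the coefficients of the line system have
polynomial bit length and can be computed in polynomial time. The same holds
for the least admissible $K$, since each $|\ell|$ attains its maximum on
$\Delta$ at one of the eight corners.
\end{proof}

\begin{remark}
The number of generators in Theorem~\ref{t:main} is optimal, but we have not
optimized the other constants. In particular, we do not determine whether five
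terms in total already allow unbounded projective dimension, or whether fewer
than six columns suffice in Theorem~\ref{t:basis}. The degrees of our
generators necessarily grow with $m$, since three binomials of degree at most
$e$ involve at most $6e$ variables.
\endrk
\end{remark}

\end{document}
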